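\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Jc}{\mathcal J}
\newcommand{\sg}{\mathsf s}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Transience and recurrence of a fractional Brownian path\\ with limited local time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We condition a fractional Brownian motion of Hurst index $H\in(0,1)$ to keep its local time at the origin below a non-decreasing function $f$ up to time $T$, where $f(t)/t^{1-H}$ decreases to zero. We prove that the conditioned laws converge as $T\to\infty$, and that the limit is transient if and only if
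\[
\int_1^\infty\Big(\frac{f(t)}{t^{1-H}}\Big)^{\beta}\,\frac{dt}{t}<\infty .
\]
Here $\beta=H/(1-H)$ for $H\le 1/2$. For $H>1/2$ the exponent is determined by a crossing probability and lies strictly between $0$ and $1$. The test known for Brownian motion and for Markov processes corresponds to $\beta=1$, and it therefore fails for every $H\ne1/2$. We also determine the repulsion envelope and estimate the probability of the constraint.
\end{abstract}

\noindent\emph{Mathematics Subject Classification:} Primary 60G22, 60J55; Secondary 60G15, 60G17.

\section{Introduction}

Let $(X_t)_{t\ge0}$ be a fractional Brownian motion with Hurst index $H\in(0,1)$. Its local time $L_t$ at the origin is typically of order $t^{1-H}$. Given a positive non-decreasing function $f$, we study the measures
\[
\Pb_T:=\Pb\big(\,\cdot\mid L_s\le f(s)\ \text{for all } s\le T\big)
\]
as $T\to\infty$. The main question is how much local time has to be withheld before the path stops returning to the origin.

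We first recall what is known for $H=1/2$. Benjamini and Berestycki \cite{BB} introduced the problem and proved that every limit point of $\Pb_T$ is transient when $\int^\infty f(t)t^{-3/2}dt<\infty$. They conjectured that this condition is sharp, and that in the recurrent case the path uses only a vanishing fraction of its allowance. Kolb and Savov \cite{KS} proved both conjectures, and the convergence of $\Pb_T$, for a class of boundaries containing the critical window. Barker \cite{Ba} extended their results to a large class of Markov processes. There the test reads $\int^\infty f(t)\Pi(dt)<\infty$, where $\Pi$ is the L\'evy measure of the inverse local time. All these proofs use the independence of excursions.

For $H\ne1/2$ this independence is lost, and the literature has concentrated on persistence probabilities. Molchan \cite{Mo} found their exponents, Aurzada and Baumgarten \cite{AB} allowed logarithmic boundaries, and M\"onch \cite{M2} recently obtained sharp asymptotics and the local limit at the maximum for $H<1/2$. The difficulty of conditioning this process on events of vanishing probability is discussed by Aurzada, Buck and Kilian \cite{ABK}. The result closest to our problem is due to M\"onch \cite{M1}, who proved that $\Pb(L_T\le1)\sim cT^{H-1}$. This is the behaviour of a Markov process with $\Pi(t,\infty)\asymp t^{H-1}$, and it suggests the test $\int^\infty f(t)t^{H-2}dt<\infty$.

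We solve the problem for every $H$, and the answer is different from this prediction.
\begin{itemize}
\item The limit $\Qb=\lim_{T\to\infty}\Pb_T$ exists. It is transient if
\begin{equation}\label{eq:I}
I(f):=\int_1^\infty\Big(\frac{f(t)}{t^{1-H}}\Big)^{\beta}\,\frac{dt}{t}
\end{equation}
is finite, and recurrent otherwise, where $\beta=\beta(H)$ is defined in \eqref{eq:beta}.
\item For $H\le1/2$ we have $\beta=H/(1-H)$, so that the test is
\[
\int_1^\infty f(t)^{H/(1-H)}\,t^{-1-H}\,dt<\infty .
\]
For $H>1/2$ we do not know $\beta$ in closed form, but we prove that $0<\beta<1$. Thus Brownian motion is the only member of the family which obeys the Markovian test.
\item In the recurrent case we give a necessary and sufficient condition for a function to belong to the repulsion envelope, and the envelope is never empty.
\end{itemize}

The paper is organised as follows. Section \ref{sec:notation} contains the notation and an outline of the argument. Sections \ref{sec:trans}, \ref{sec:rec} and \ref{sec:est} state the results for the transient case, for the recurrent case and for the underlying probabilities. The last two sections contain the proofs.

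\section{Notation and Discussion}\label{sec:notation}

\subsection{Basic notation}
The letters $c,C$ denote positive finite constants which may change from line to line. They depend only on $H$ and, in statements involving $f$, on $f$. Further dependence is shown by subscripts. We write $a\asymp b$ for $cb\le a\le Cb$, and we put $\delta=\frac12\min(H,1-H)$.

For real $n$ let
\[
D_n=\{|t|\le e^n\},\qquad D^n=\{|t|\ge e^n\},\qquad A_n=D^n\cap D_{n+1}.
\]
In sums, indices move in integer steps. For a function $u$, we write $\|u\|_n$ and $|u|_n$ for the $C^{H/2}(A_0)$ and $C^2(A_0)$ norms of $e^{-Hn}u(e^n\,\cdot)$. We fix a smooth even function $\chi:\Rb\to[0,1]$ equal to $0$ on $D_{1/3}$ and to $1$ on $D^{2/3}$, and set $\chi_n=\chi(e^{-n}\cdot)$. Finally, $J=(1,e^2)$, and $\|u\|_J$ is the sum of the $C^{H/2}[1,e^2]$ and $C^2[3/2,6]$ norms of $u$.

\subsection{The boundary function $f$ and its inverse $g$}
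Throughout, $f:[0,\infty)\to(0,\infty)$ is non-decreasing and
\begin{equation}\label{eq:f}
\eps(t):=\frac{f(t)}{t^{1-H}}\quad\text{is non-increasing on $(0,\infty)$ and tends to }0 .
\end{equation}
For $H=1/2$ this is the standing growth condition of \cite{KS}. It implies that $f(t+s)-f(t)\le sf(t)/t$. We put
\[
g(x)=\inf\{t>0:f(t)\ge x\},\qquad \Sigma(a,b)=\int_a^b\eps(t)^\beta\,\frac{dt}t,
\]
so that $I(f)=\Sigma(1,\infty)$.

\subsection{Fractional Brownian motion, local time and related quantities}
We take $X$ to be two-sided, with covariance
\[
R_t(s)=\tfrac12\big(|s|^{2H}+|t|^{2H}-|t-s|^{2H}\big).
\]
The $\sigma$-fields generated by $X$ on $D_n$ and on $D^n$ are denoted by $\Fc_n$ and $\Fc^n$.

For a continuous path $u$, the local time $\ell^u$ is the vague limit of the measures $2^{k-1}1_{\{|u(t)|\le2^{-k}\}}dt$, on any open set where this limit exists. It depends locally on $u$ and is carried by the zeros of $u$. We write $\ell=\ell^X$ and $L_t=\ell(0,t]$. Almost surely $\ell$ is well defined and has no atoms, and for $u=X+\psi$ with $\psi\in C^2$ we have the occupation formula
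\begin{equation}\label{eq:occ}
\int_\Rb dy\int\ell^{u-y}(dt)\,F(t,y)=\int F(t,u(t))\,dt,\qquad F\ge0;
\end{equation}
see \cite{GH}. The paths constructed below have, on the sets where their local time matters, laws which are absolutely continuous with respect to that of $X$.

Let $q_n$ be the probability that $X$ has no zero in $\{1\le|t|\le e^n\}$. The exponent in \eqref{eq:I} is
\begin{equation}\label{eq:beta}
\beta=\frac{\theta}{1-H}-1,\qquad\text{where}\quad\theta=-\lim_{n\to\infty}\frac1n\ln q_n .
\end{equation}
The existence of this limit is part of Theorem \ref{thm:beta}.

\subsection{The event on which the process is conditioned}
We write $\Oc_T=\{L_s\le f(s)\text{ for all }s\le T\}$. The indicator of $\Oc_T$ can only increase when local time is removed, and for most of the paper this is the only property we need.

A \emph{weight} is a bounded measurable function $w\ge0$ on the Radon measures on $\Rb\setminus\{0\}$, such that $w(\mu)\ge w(\mu')$ whenever $\mu\le\mu'$. It is \emph{one-sided} if it depends only on the restriction of the measure to $(0,\infty)$. We abbreviate
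\[
w=w(\ell),\qquad w_{\le n}=w(\ell|_{D_n}),\qquad w_{\ge n}=w(\ell|_{D^n}),
\]
and write $w_{\le n}(u)$ and $w_{\ge n}(u)$ when $X$ is replaced by a path $u$. If $\Eb w>0$, we set $\Pb^w=(w/\Eb w)\cdot\Pb$. \emph{Constants never depend on the weight.}

The law of $X$ is invariant under $X\mapsto-X$, under $t\mapsto-t$, under scaling, and under the inversion $X_t\mapsto|t|^{2H}X_{1/t}$. Inversion exchanges $D_n$ and $D^{-n}$, changes the norms $\|\cdot\|_n$ and $|\cdot|_n$ by bounded factors, and multiplies the transported local time by a positive deterministic density. It therefore maps weights to weights, and each estimate below has an \emph{inverted form}.

\subsection{Discussion and strategy for the proof}
At time $t$ the constraint permits only visits to the origin whose local time is at most a fraction $x\approx\eps(t)$ of the natural amount. Seen from a zero sampled according to local time, such a visit requires the path to stay away from the origin \emph{on both sides} over $\ln(1/x)/(1-H)$ scales. This has probability $x^{\theta/(1-H)}$. Undoing the size bias gives a factor $1/x$, so the visit has probability $x^\beta$. For a Markov process the two sides are independent, whence $\theta=2(1-H)$ and $\beta=1$. For fractional Brownian motion the two sides help each other.

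The difficulty is to show that this computation survives the conditioning, which is neither Markovian nor convex. We prove that, uniformly over all one-sided weights, forbidding zeros at one more scale costs only a constant factor. The first step is a separation lemma in the spirit of Lawler \cite{La} and of Ruelle's superstability estimates \cite{Ru}. Pieces of path are then decoupled and glued by Cameron--Martin shifts which cancel the influence of the past, a device used by Hairer \cite{Ha} in another setting. Convergence follows by exchanging the pasts of two independent conditioned paths. This is a quantitative relative of the classical uniqueness argument for one-dimensional Gibbs states \cite{BLP}.

\section{Transient Case}\label{sec:trans}

\begin{theorem}\label{thm:trans}
Let $H\in(0,1)$, let $f$ satisfy \eqref{eq:f}, and assume that $I(f)<\infty$. There is a probability measure $\Qb$ on $C[0,\infty)$ such that $\Pb_T\to\Qb$ in total variation on $\sigma(X_s:0\le s\le t)$, for every $t$. Under $\Qb$ the process is transient: almost surely,
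\[
|X_t|\ge t^H(\ln t)^{-3}\qquad\text{for all large }t .
\]
\end{theorem}

\begin{remark}
Let $f(t)=t^{1-H}(\ln t)^{-\gamma}$ for large $t$, with $\gamma>0$. Then $I(f)<\infty$ exactly when $\gamma>1/\beta$. For $H=1/4$ the threshold is $\gamma=3$, whereas the Markovian test would give $\gamma=1$.
\end{remark}

\section{Recurrent Case}\label{sec:rec}

\subsection{Weak limit and recurrence}

\begin{theorem}\label{thm:rec}
Let $H\in(0,1)$, let $f$ satisfy \eqref{eq:f}, and assume that $I(f)=\infty$. Then $\Pb_T$ converges to a probability measure $\Qb$ in the sense of Theorem \ref{thm:trans}. Under $\Qb$ the process is recurrent:
\[
\Qb(X_s=0\text{ for some }s>t)=1\qquad\text{for every }t .
\]
\end{theorem}

\subsection{Repulsion envelope}
A function $\omega\ge1$ with $\omega(t)\to\infty$ and $f(t)/\omega(t)\to\infty$ belongs to the \emph{repulsion envelope} of $f$ if $\Qb(L_t\le f(t)/\omega(t))\to1$ as $t\to\infty$.

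\begin{theorem}\label{thm:env}
Under the assumptions of Theorem \ref{thm:rec}, such a function $\omega$ belongs to the repulsion envelope if and only if
\begin{equation}\label{eq:env}
\lim_{t\to\infty}\int_{g(f(t)/\omega(t))}^{t}\Big(\frac{f(s)}{s^{1-H}}\Big)^{\beta}\,\frac{ds}{s}=0 .
\end{equation}
In particular the envelope is not empty.
\end{theorem}

\begin{remark}
For $f(t)=t^{1-H}(\ln t)^{-\gamma}$ with $0<\gamma\le1/\beta$, condition \eqref{eq:env} reads $\ln\omega(t)=o((\ln t)^{\gamma\beta})$. For $H=1/2$ and $\gamma>4/5$ this is the criterion found in \cite{KS}.
\end{remark}

\section{Estimates for the exponent and for $\Pb(\Oc_T)$}\label{sec:est}

\begin{theorem}\label{thm:beta}
The limit in \eqref{eq:beta} exists, and
\[
q_n\asymp e^{-\theta n}\quad(n\ge0),\qquad\qquad\Pb\big(\ell[-1,1]\le x\big)\asymp x^{1+\beta}\quad(0<x\le1).
\]
If $H\le1/2$, then $\theta=1$ and $\beta=H/(1-H)$. If $H>1/2$, then $0<\beta<1$.
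\end{theorem}

\begin{theorem}\label{thm:prob}
If $f$ satisfies \eqref{eq:f}, then for $T\ge1$
\[
c\,T^{H-1}e^{c\Sigma(1,T)}\le\Pb(\Oc_T)\le C\,T^{H-1}e^{C\Sigma(1,T)} .
\]
In particular, $\Pb(\Oc_T)\asymp T^{H-1}$ if and only if $I(f)<\infty$.
\end{theorem}

The central estimate says that a visit with local time at most $x$ costs $x^\beta$, whatever constraint is imposed elsewhere. Let
\[
\Vc_x=\{u:\ \ell^u[3,4]>0,\ \ell^u[2,5]\le x\}.
\]

\begin{proposition}\label{prop:visit}
There is $\eta\in(0,1)$ such that the following holds for every one-sided weight $w$ with $\Eb w>0$.
\begin{enumerate}
\item[(a)] $\Pb^w(X\in\Vc_x)\le Cx^\beta$ for all $x>0$.
\item[(b)] If $w$ does not depend on $\ell|_J$, then $\Pb^w(\eta x<\ell(J)\le x)\ge cx^\beta$ for $0<x\le1$.
\end{enumerate}
\end{proposition}

For our constraint this has the following consequence. We write $\mathcal N(a,b)$ for the event that $X$ has no zero in $[a,b]$.

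\begin{proposition}\label{prop:cond}
There is $a_0=a_0(H,f)$ such that the following holds for $a_0\le a<b\le T/e$. If $\Pb'$ is either $\Pb_T$ or $\Pb_T(\,\cdot\mid\mathcal N(b,T))$, then
\begin{align}
\Pb'\big(\mathcal N(a,b)^c\big)&\le C\big(\Sigma(a,b)+\eps(a)^\beta\big),\label{eq:up}\\
\Pb'\big(L_b>f(a)\big)&\ge c\big(\Sigma(a,b)-C\eps(a)^\beta\big)\,\Pb'\big(\mathcal N(a,b)\big).\label{eq:low}
\end{align}
\end{proposition}

Note that on $\Oc_T$ the event $\{L_b>f(a)\}$ is contained in $\mathcal N(a,b)^c$.

\section{Proof of the results in Section \ref{sec:est}}

We use freely the Cameron--Martin formula, Fernique's theorem, Gaussian concentration and log-concavity \cite{Bo}, as well as Slepian's inequality \cite{Sl}. We also use Molchan's theorem \cite{Mo}: as $T\to\infty$,
\begin{equation}\label{eq:molchan}
\Pb(X>-1\text{ on }[0,T])=T^{H-1+o(1)},\qquad\Pb(X>-1\text{ on }[-T,T])=T^{-1+o(1)} .
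\end{equation}

\subsection{Gaussian preliminaries}
Let $\Hc$ be the Cameron--Martin space of $X$, and let $\langle h,X\rangle$ be the Paley--Wiener integral of $h\in\Hc$. For a closed set $F$, the process $X-\Eb[X\mid X|_F]$ is independent of $X|_F$. Its Cameron--Martin space consists of the elements of $\Hc$ which vanish on $F$. We write $\Pi_n$ for the orthogonal projection of $\Hc$ whose kernel consists of the functions vanishing on $D_n$. Thus $\Eb[\langle h,X\rangle\mid\Fc_n]=\langle\Pi_nh,X\rangle$.

Elements of $\Hc$ satisfy $|h(t)|\le\|h\|_\Hc|t|^H$, and $\|\cdot\|_\Hc^2$ is a multiple of the quadratic form of $(-\Delta)^{H+1/2}$. In particular
\[
\|(\chi_k-\chi_{k+1})u\|_\Hc\le C(|u|_k+|u|_{k+1}).
\]
For functions with disjoint supports, the inner product is a constant multiple of $\iint h(s)h'(t)|s-t|^{-2-2H}ds\,dt$. Hence $|\langle h,h'\rangle|\le Ce^{i-k}\|h\|_\Hc\|h'\|_\Hc$ if $h$ vanishes off $D_i$ and $h'$ vanishes on $D_k$. It follows that, if each $h_k$ vanishes off $A_k\cup A_{k+1}$, then
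\begin{equation}\label{eq:orth}
\Big\|\sum_kh_k\Big\|_\Hc^2\le C\sum_k\|h_k\|_\Hc^2,\qquad\|(1-\Pi_j)h_k\|_\Hc\le C\min(1,e^{k-j})\|h_k\|_\Hc .
\end{equation}

Let $Z$ be a centred Gaussian process, let $h$ belong to its Cameron--Martin space and let $F\ge0$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CS}
\Eb F(Z+h)\;\Eb F(Z-h)\ge e^{-\|h\|^2}\big(\Eb F(Z)\big)^2 .
\end{equation}
Consequently, if $Y$ is a symmetric random element of that space, independent of $Z$, then
\begin{equation}\label{eq:sym}
\Eb F(Z+Y)\ge\Eb\big[e^{-\|Y\|^2/2}\big]\,\Eb F(Z).
\end{equation}

We also use an elementary \emph{pushing} remark. Given $K$ and an interval $[a,b]$, there is a smooth $h\ge0$, compactly supported in $(a,b)$, such that $u+h>0$ on $[a,b]$ whenever $u(a),u(b)\ge1/K$ and the $C^{H/2}[a,b]$ norm of $u$ is at most $K$.

Put $m_n=\Eb[X\mid\Fc_n]$. Put also $F_0=\Rb\setminus J$, $F_j=D_{-j}\cup D^{j+2}$ for $j\ge1$, and $\varphi_j=\Eb[X\mid X|_{F_j}]$.

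\begin{lemma}\label{lem:pred}
For $q\ge1$, $k\ge n+1$ and $j\ge0$,
\[
\big(\Eb|m_n|_k^q\big)^{1/q}\le C_qe^{-2\delta(k-n)},\qquad\big(\Eb\|\varphi_j\|_J^q\big)^{1/q}\le C_qe^{-2\delta j}.
\]
\end{lemma}

\begin{proof}
Take $n=0$ and $|t|\ge e$. The function $r_t=(1-\chi_0)R_t$ agrees with $R_t$ on $D_0$, so $m_0(t)=\langle\Pi_0r_t,X\rangle$. We have
\[
2r_t(s)=(1-\chi_0(s))|s|^{2H}+(1-\chi_0(s))\big(|t|^{2H}-|t-s|^{2H}\big).
\]
The first term belongs to $\Hc$ and does not depend on $t$. The second is smooth, and its $i$-th derivative in $t$ has $\Hc$-norm $O(|t|^{2H-1-i})$. So the $i$-th derivative of $m_0$ at $t$ has standard deviation at most $C_i|t|^{H-i-2\delta}$. Sobolev's inequality gives the first bound.

For $\varphi_j$ with $j\ge1$, argue in the same way with $r_t=(1-\chi_{-j})R_t+\chi_{j+1}R_t$, estimating the second summand by inversion. For $j=0$, use a cut-off which equals $1$ off $J$ and vanishes near $[3/2,6]$. The H\"older norm of $\varphi_0$ is controlled by Kolmogorov's criterion, since conditional expectation reduces the variances of increments.
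\end{proof}

The innovation $\xi_i=m_{i+1}-m_i$ vanishes on $D_i$, is $\Fc_{i+1}$-measurable and is independent of $\Fc_i$. Define
\[
N_i=\sum_{k\ge i}e^{\delta(k-i)}\|\xi_i\|_k+\sum_{k\ge i+2}e^{\delta(k-i)}|\xi_i|_k,\qquad M_n=1+\sum_{i<n}e^{-\delta(n-i)}N_i .
\]
By scaling the $N_i$ are independent and identically distributed. By Lemma \ref{lem:pred}, Kolmogorov's criterion and Fernique's theorem they have Gaussian tails. The variable $M_n$ is $\Fc_n$-measurable, and since $m_n=\sum_{i<n}\xi_i$,
\begin{equation}\label{eq:M}
\|m_n\|_k\le M_ne^{-\delta(k-n)}\quad(k\ge n),\qquad|m_n|_k\le M_ne^{-\delta(k-n)}\quad(k\ge n+1).
\end{equation}

\subsection{Separation, decoupling and gluing}

\begin{lemma}\label{lem:sep}
There is $\Lambda=\Lambda(H)>1$ such that, for every weight $w$ and all $j\le n$, $d\ge0$ and $q\ge1$,
\[
\Eb w_{\le j}\le C\Lambda^{n-j}\,\Eb w_{\le n},\qquad\Eb\big[M_{n+d}^q\,w_{\le n}\big]\le C_{q,d}\,\Eb w_{\le n}.
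\]
\end{lemma}

\begin{proof}
By monotonicity we may assume that $n-j$ is an integer. Call an index $i$ \emph{good} if $M_i\le K$ and $|X(\pm e^i)|\ge e^{Hi}/K$ for both signs.

\emph{Step 1.} We claim that there is $\lambda\in(0,1)$, not depending on $K$, such that on the event that $i$ is good
\begin{equation}\label{eq:step1}
\Pb\big(X\text{ has no zero in }D_{i+r}\setminus D_i\mid\Fc_i\big)\ge c_K\lambda^r,\qquad r=0,1,\dots
\end{equation}
Choose $\kappa$ with $\Pb(N_0\le\kappa)\ge1/2$. The event $\{N_k\le\kappa\text{ for }i\le k<i+r\}$ corresponds to a symmetric set $G$ of paths for $X-m_i$, of probability at least $2^{-r}$. For $z\in G$ we have
\[
\|m_i+z\|_k\le Ke^{-\delta(k-i)}+C\kappa,\qquad i\le k<i+r .
\]
In particular $m_i+z$ keeps its sign for a time $c_Ke^i$ beyond each of the points $\pm e^i$. We can thus find a smooth $h$, vanishing on $D_i$ and having the sign of $X(\pm e^i)$ on the corresponding half-line, such that $m_i+z+h$ has no zero in $D_{i+r}\setminus D_i$ for any $z\in G$. By \eqref{eq:orth} it can be chosen with $\|h\|_\Hc^2\le C_K+Cr$. As $G$ is symmetric, \eqref{eq:CS} shows that $G+h$ has probability at least $2^{-r}e^{-\|h\|_\Hc^2/2}$. This proves \eqref{eq:step1}, and consequently
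\begin{equation}\label{eq:step1b}
\Eb[w_{\le i};\ i\text{ good}]\le C_K\lambda^{-(n-i)}\Eb w_{\le n},\qquad i\le n .
\end{equation}

\emph{Step 2.} We claim that, if $K$ is large, then on the event that $i$ is good
\begin{equation}\label{eq:step2}
\Pb\big(\text{none of }i+1,\dots,i+r\text{ is good}\mid\Fc_i\big)\le C_K(\lambda/2)^r .
\end{equation}
One of the two requirements must fail for at least $r/2$ of these indices. If it is the first, then
\[
\tfrac12(K-1)r\le\sum_{k=i+1}^{i+r}(M_k-1)\le C\Big(K+\sum_{k=i}^{i+r-1}N_k\Big).
\]
This has conditional probability at most $e^K(e^{-c(K-1)}\Eb e^{N_0})^r$. For the second requirement, note that given $\Fc_{k-1}$ each variable $e^{-Hk}X(\pm e^k)$ is Gaussian with a fixed positive variance. So $r/2$ failures have conditional probability at most $2^r(C/K)^{r/2}$. This proves \eqref{eq:step2}. We now fix $K$.

\emph{Step 3.} By the ergodic theorem there are almost surely good indices below $j$. Decomposing according to the last good index $i\le j$, and using $w_{\le j}\le w_{\le i}$, \eqref{eq:step2} and \eqref{eq:step1b}, we get
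\[
\Eb w_{\le j}\le C\sum_{i\le j}(\lambda/2)^{j-i}\lambda^{-(n-i)}\,\Eb w_{\le n}\le C\lambda^{-(n-j)}\Eb w_{\le n}.
\]
This is the first bound, with $\Lambda=1/\lambda$. For $i<n$ it gives
\[
\Eb[N_i^qw_{\le n}]\le\Eb N_i^q\;\Eb w_{\le i}\le C_q\Lambda^{n-i}\Eb w_{\le n},
\]
while for $i\ge n$ the variable $N_i$ is independent of $w_{\le n}$. Minkowski's inequality yields the second bound when $\Lambda^{1/q}<e^\delta$, and hence for all $q$.
\end{proof}

Applied to the weight $1\{L_a\le f(0),\ \ell[a,T]=0\}$, the lemma shows in particular that $\Pb(\Oc_T)>0$.

\begin{lemma}\label{lem:shift}
Let $w$ be a weight, let $M\ge1$, and let $v$ be a function with $|v|_k\le Me^{-\delta(k-n)}$ for all $k\ge n+1$. Then
\begin{equation}\label{eq:shift}
\Eb\,w_{\ge n+2}(X+v)+\Eb\,w_{\ge n+2}(X-m_n+v)\le CM^C\,\Eb w_{\ge n+2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:dec}
\Eb[w_{\ge n+2}\mid\Fc_n]\le CM_n^C\,\Eb w_{\ge n+2},
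\end{equation}
and for $d\ge0$ and $B\in\Fc_{n+d}$
\begin{equation}\label{eq:tight}
\Eb[w_{\ge n}1_B]\le C_d\,\Pb(B)^{1/2}\,\Eb w_{\ge n}.
\end{equation}
\end{lemma}

\begin{proof}
Take $n=0$, and first let $M=1$. We may replace $v$ by $\chi_1v=\sum_{k\ge1}v_k$, where $v_k=(\chi_k-\chi_{k+1})v$ satisfies $\|v_k\|_\Hc\le Ce^{-\delta k}$. Let $p_k$ be proportional to $k^3$, with $\sum_k1/p_k=1$. By the Cameron--Martin formula and H\"older's inequality,
\[
\Eb\,w_{\ge2}(X+v)\le\prod_{k\ge1}\Big(\Eb\big[w_{\ge2}\,e^{p_k\langle v_k,X\rangle}\big]\Big)^{1/p_k}.
\]
Now $w_{\ge2}\le w_{\ge k+2}$, and $\langle v_k,X\rangle$ is independent of $\Fc^{k+2}$. By the inverted form of Lemma \ref{lem:sep}, the $k$-th expectation is at most $C\Lambda^ke^{p_k^2\|v_k\|_\Hc^2/2}\,\Eb w_{\ge2}$. The product is therefore at most $C\,\Eb w_{\ge2}$.

For general $M$, bound $w_{\ge2}$ by $w_{\ge2+d}$ with $d=\lceil\delta^{-1}\ln M\rceil$. Apply the previous case with $n=d$, and then use $\Eb w_{\ge2+d}\le C\Lambda^d\Eb w_{\ge2}$. This bounds the first term of \eqref{eq:shift}. The second is at most $C$ times the first, by \eqref{eq:sym} with $Z=X-m_0$ and $Y=\chi_1m_0$.

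Given $\Fc_n$, the choice $v=m_n$ and \eqref{eq:M} give \eqref{eq:dec}. For \eqref{eq:tight}, bound $w_{\ge n}$ by $w_{\ge n+d+2}$, apply \eqref{eq:dec} at $n+d$, and use the Cauchy--Schwarz inequality and the inverted form of Lemma \ref{lem:sep}.
\end{proof}

Let $\tilde\ell$ be an independent copy of $\ell$, and put
\[
Z_{a,b}(w)=\Eb\,w\big(\ell|_{D_a}+\tilde\ell|_{D^b}\big).
\]

\begin{lemma}\label{lem:three}
Let $w$ be a weight. If $B\in\Fc_{n+d}$ satisfies $\Pb(B\mid\Fc_n)\le\kappa M_n^p$, then
\[
\Eb\big[1_B\,w(\ell|_{D_n}+\ell|_{D^{n+d+2}})\big]\le C_{d,p}\,\kappa^{1/2}Z_{n,n+d+2}(w).
\]
In particular, $\Eb\,w(\ell|_{D_a}+\ell|_{D^b})\le CZ_{a,b}(w)$ whenever $b\ge a+2$.
\end{lemma}

\begin{proof}
The function $\bar w(\mu)=\Eb\,w(\mu+\tilde\ell|_{D^{n+d+2}})$ is a weight, and $\Eb\bar w_{\le n}=Z_{n,n+d+2}(w)$. Condition on $\Fc_{n+d}$ and apply \eqref{eq:dec} with $\ell|_{D_n}$ frozen. The left-hand side is then at most
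\[
C\,\Eb\big[1_BM_{n+d}^C\bar w_{\le n}\big]\le C\big(\kappa\,\Eb[M_n^p\bar w_{\le n}]\big)^{1/2}\big(\Eb[M_{n+d}^{2C}\bar w_{\le n}]\big)^{1/2},
\]
and Lemma \ref{lem:sep} concludes. For the last claim, take $n=a$, $d=0$, the sure event $B$, and the weight $\mu\mapsto w(\mu|_{D_a}+\mu|_{D^b})$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $w$ be a one-sided weight.
\begin{enumerate}
\item[(a)] $Z_{a,b}(w)\le C\Lambda^{b-a}\,\Eb w$ whenever $b\ge a+2$.
\item[(b)] If $w$ does not depend on $\ell|_J$ and $\Eb w>0$, then $\Pb^w(\pm X(1)X(e^2)>0)\ge c$ for both signs.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling and by the inverted form of Lemma \ref{lem:sep}, applied to $\tilde\ell$, we may take $a=0$ and $b=2$. Fix a measure $\mu$ and put $\Psi(u)=w(\mu+\ell^u|_{D^2})$ and $X^\circ=X-m_0$. Let $m$ be a realisation of $m_0$ with $M_0\le K$ and $m(1)\ge1/K$. We claim that
\begin{equation}\label{eq:claim}
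\Eb\big[\Psi(X^\circ+m);\ X^\circ+m>0\text{ on }[1,e^2]\big]\ge c_K\,\Eb\Psi(X).
\end{equation}

Let $G$ be the set of paths $u$ with $\|u\|_0+\|u\|_1\le K'$ and $u(e^2)\ge1/K'$. By \eqref{eq:tight} and symmetry, for a large constant $K'$ we have
\[
\Eb[\Psi(X);\ X\in G,\ M_0\le K']\ge\tfrac14\Eb\Psi(X).
\]
So there is a realisation $m'$ of $m_0$, with $M_0\le K'$, for which $F(z)=(\Psi1_G)(z+m')$ satisfies $\Eb F(X^\circ)\ge\frac14\Eb\Psi(X)$.

Put $v=\chi_1(m'-m)+h$, with $h$ smooth and supported in $J$. Suppose that $z$ vanishes on $D_0$ and $F(z)>0$. Then
\[
z+v+m=z+m'+(1-\chi_1)(m-m')+h .
\]
This path equals $z+m'$ on $D^2$, and it equals $m(1)$ at $t=1$. By the pushing remark we can choose $h$, depending only on $K$, so that the path is positive on $[1,e^2]$. The left-hand side of \eqref{eq:claim} is therefore at least $\Eb F(X^\circ-v)$. On the other hand $\|v\|_\Hc\le C_K$, and \eqref{eq:shift} gives $\Eb F(X^\circ+v)\le C_K\Eb\Psi(X)$. Hence \eqref{eq:CS} yields \eqref{eq:claim}.

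The same argument, with $h=0$ and with $u(e^2)\le-1/K'$ in the definition of $G$, proves \eqref{eq:claim} with the positivity event replaced by $\{(X^\circ+m)(e^2)<0\}$. The case $m(1)\le-1/K$ is symmetric.

Let $\bar w(\mu)=\Eb\,w(\mu+\tilde\ell|_{D^2})$, so that $\Eb\bar w_{\le0}=Z_{0,2}(w)$. Lemma \ref{lem:sep} gives
\[
\Eb[\bar w_{\le0};M_0>K]\le\frac CK\,\Eb\bar w_{\le0},\qquad\Eb\Big[\bar w_{\le0};|X(1)|<\frac1K\Big]\le\frac CK\,\Eb\bar w_{\le-1}\le\frac CK\,\Eb\bar w_{\le0}.
\]
Fix $K$ large and integrate \eqref{eq:claim} over the past, with $\mu=\ell|_{D_0}$. Since $w$ is one-sided, we obtain
\[
\Eb[w;\ X\text{ has no zero in }[1,e^2]]\ge cZ_{0,2}(w).
\]
This proves (a). If $w$ does not depend on $\ell|_J$, we obtain likewise $\Eb[w;X(1)X(e^2)<0]\ge cZ_{0,2}(w)$. As $\Eb w\le CZ_{0,2}(w)$ by Lemma \ref{lem:three}, (b) follows.
\end{proof}

\begin{corollary}\label{cor:main}
Let $w$ be a one-sided weight with $\Eb w>0$.
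\begin{enumerate}
\item[(a)] $\Eb\,w(\ell|_{F_j})\le C\Lambda^{2j}\,\Eb w$ for $j\ge0$.
\item[(b)] If $B\in\Fc_{n+d}$ and $\Pb(B\mid\Fc_n)\le\kappa M_n^p$, then $\Pb^w(B)\le C_{d,p}\kappa^{1/2}$.
\item[(c)] $\Eb^w\|\varphi_0\|_J^q\le C_q$ for all $q\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) combine Lemmas \ref{lem:three} and \ref{lem:glue}(a). For (c), write $\varphi_0=\sum_{j\ge0}(\varphi_j-\varphi_{j+1})$. The $j$-th term is independent of $X|_{F_{j+1}}$, and $w\le w(\ell|_{F_{j+1}})$. By (a) and Lemma \ref{lem:pred},
\[
\Eb^w\|\varphi_j-\varphi_{j+1}\|_J^q\le C_q\Lambda^{2j}e^{-2q\delta j}.
\]
Now apply Minkowski's inequality with $q$ large.
\end{proof}

By (b), the variables $M_n$, $\|X\|_n$ and $e^{Hn}/|X(e^n)|$ are tight under $\Pb^w$, uniformly in $n$ and $w$.

\subsection{Local time after a zero}

\begin{lemma}\label{lem:crude}
Let $\sigma$ be a stopping time for $(X_t)_{t\ge0}$, let $T\in(0,\infty]$ and $0<\rho<1$, and put
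\[
B=\big\{e\le\sigma\le e^2\wedge T,\ \ X_\sigma=0,\ \ \ell[\sigma,(\sigma+\rho)\wedge T]\le\rho^{1-H/2}\big\}\in\Fc_3 .
\]
Then $\Pb(B\mid\Fc_0)\le CM_0\,\rho^c$.
\end{lemma}

\begin{proof}
We may assume that $\rho$ is small. Use the representation \cite{MvN}
\[
X_t=c_H\int\big((t-u)_+^{H-1/2}-(-u)_+^{H-1/2}\big)\,dW_u ,
\]
and let $(\Gc_t)$ be the filtration of the increments of $W$. Then $\Fc_0\subset\Gc_1$. For $t\ge1$ write $X_t=X^-_t+X^+_t$, where $X_t^-=\Eb[X_t\mid\Gc_1]$ and $X_t^+=c_H\int_1^t(t-u)^{H-1/2}dW_u$.

The process $X^-$ is smooth on $[e,e^3]$. Let $\Gamma$ be the sum of the $C^1$ norm of $X^-$ and the $C^{H/2}$ norm of $X$ on this interval. By \eqref{eq:M} we have $\Eb[\Gamma\mid\Fc_0]\le CM_0$, so we may discard the event $\{\Gamma>\rho^{-\delta/2}\}$. If then $B$ occurs with $\sigma>T-\rho$, we have $|X_T|\le\rho^{H/4}$, which has conditional probability at most $C\rho^{H/4}$. So assume that $\sigma\le T-\rho$.

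Let $\tau$ be the first multiple of $\rho^4$ after $\sigma$. Consider the scales $s_i=e^{-i}$ which lie in $[\rho^{1+H/2},\rho/3]$. Their number is $r\asymp\ln(1/\rho)$. For $s\in[\rho^{1+H/2},\rho]$, the bound on $\Gamma$ gives
\begin{equation}\label{eq:small}
|X_\tau|+|X^-_{\tau+s}-X^-_\tau|\le2s^H .
\end{equation}
For a deterministic time $t$ and $s\in[2s_i,es_i]$, put
\[
d_t(s)=\Eb[X^+_{t+s}-X^+_t\mid\Gc_{t+s_i}],\qquad Y_i(t)=s_i^{-1-H}\int_{2s_i}^{es_i}|d_t(s)|\,ds .
\]
The sign of the kernel $(t+s-u)_+^{H-1/2}-(t-u)_+^{H-1/2}$ does not depend on $s$, wherever the kernel is non-zero. Therefore
\[
0\le\operatorname{Cov}(d_t(s),d_t(s'))\le R_s(s')\le C(ss')^H\Big(\frac{s\wedge s'}{s\vee s'}\Big)^{2\delta}.
\]
So the Gaussian seminorm $\sum_iY_i(t)$ has mean at most $Cr$ and weak variance at most $Cr$, and it is independent of $\Fc_0$. By Gaussian concentration there is a constant $K$ such that $\Pb(\sum_iY_i(t)>Kr)\le\rho^5$. Summing over the $O(\rho^{-4})$ possible values of $\tau$, we may assume that $\sum_iY_i(\tau)\le Kr$.

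Call $i$ \emph{eligible} if
\[
\int_{2s_i}^{es_i}\big|\Eb[X_{\tau+s}\mid\Gc_{\tau+s_i}]\big|\,ds\le(2K+6)s_i^{1+H}.
\]
This condition is $\Gc_{\tau+s_i}$-measurable. By \eqref{eq:small} and the bound on $\sum_iY_i(\tau)$, at least $r/2$ indices are eligible.

Let $\ell_i=\ell[\tau+2s_i,\tau+es_i]$, and condition on $\Gc_{\tau+s_i}$. For eligible $i$, the first moment of $\ell_i$ is the integral of the density of $X_{\tau+s}$ at $0$, and so it is at least $cs_i^{1-H}$. The second moment is at most $Cs_i^{2-2H}$, because $\operatorname{Var}(X_{t+s}\mid\Gc_t)=cs^{2H}$ and $H<1$. By the Paley--Zygmund inequality, with conditional probability at least $c$ we have
\[
\ell_i\ge cs_i^{1-H}>\rho^{1-H/2}.
\]
As $\ell_i$ is $\Gc_{\tau+s_{i-1}}$-measurable, these trials take place one after another. On $B$ all of them fail, and $r/2$ eligible failures have conditional probability at most $(1-c)^{r/2}\le\rho^{c'}$.
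\end{proof}

Taking for $\sigma$ a first zero and letting $\rho\to0$, we see that for fixed $0<a<b$ the events $\mathcal N(a,b)$ and $\{\ell[a,b]=0\}$ coincide almost surely. Indicators of zero-free intervals are thus weights.

The next lemma shows that the future rarely depends on how much local time was spent in the past. For $b\le T$ let
\[
G_{b,T}=\{L_t-L_b\le f(t)-f(b)\text{ for all }t\in[b,T]\}.
\]
This event depends only on $\ell|_{[b,T]}$, and $\Oc_b\cap G_{b,T}\subset\Oc_T$.

\begin{lemma}\label{lem:slack}
Let $w\le1_{\Oc_T}$ be a one-sided weight with $\Eb w>0$. Then $\Pb^w(G_{b,T}^c)\le C\eps(b)^c$ for $1\le b\le T$.
\end{lemma}

\begin{proof}
We may assume that $\eps(b)$ is small. Let $\sigma=\inf\{t\ge b:L_t-L_b>f(t)-f(b)\}$. On $\Oc_T\setminus G_{b,T}$ we have $\sigma\le T$, $X_\sigma=0$ and $L_\sigma\ge f(\sigma)-f(b)$. Hence, for $\sigma+s\le T$,
\[
\ell[\sigma,\sigma+s]\le f(b)+sf(\sigma)/\sigma .
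\]
Suppose that $\sigma\in[e^{j+1},e^{j+2}]$, where $e^{j+1}=be^i$ and $i\ge0$ is an integer. Put $\rho=f(b)e^{-(1-H)j}\le e\,\eps(b)e^{-(1-H)i}$. Taking $s=\rho e^j$ and rescaling by $e^j$, we see that the event of Lemma \ref{lem:crude} occurs, since $2\rho\le\rho^{1-H/2}$. By Corollary \ref{cor:main}(b) this has $\Pb^w$-probability at most $C\rho^c$. It remains to sum over $i$.
\end{proof}

\subsection{The exponent}

Let $\sg=1$ if $H\le1/2$ and $\sg=-1$ if $H>1/2$. The process equal to $X_t$ for $t<0$ and to $\sg X_t$ for $t>0$ has non-negative covariances. Put
\[
E_n=\{X>0\text{ on }[-e^n,-1],\ \ \sg X>0\text{ on }[1,e^n]\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:beta}]
\emph{Step 1: the probabilities $q_n$.} By Lemma \ref{lem:sep}, $q_n>0$. Slepian's inequality gives $\Pb(E_n)\le q_n\le4\Pb(E_n)$ and $\Pb(E_{n+m})\ge\Pb(E_n)\Pb(E_m)$. Lemma \ref{lem:three} gives $q_{n+m+2}\le Cq_nq_m$. Applying Fekete's lemma to both inequalities, we find that $\theta$ exists and $q_n\asymp e^{-\theta n}$.

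Let $H\le1/2$ and $T=e^n$. Slepian's inequality, and \eqref{eq:shift} with $v\equiv2$, give respectively the two bounds in
\[
c\,\Pb(E_n)\le\Pb(X>-1\text{ on }[-T,T])\le Cq_n .
\]
So $\theta=1$ by \eqref{eq:molchan}. The same arguments on the positive half-line show that, for every $H$,
\begin{equation}\label{eq:oneside}
\Pb(\mathcal N(1,T))\asymp T^{H-1}.
\end{equation}

\emph{Step 2: small local time.} By \eqref{eq:tight} there is $K$ such that $\Pb(E_n,\ \ell(D_0)\le K)\ge ce^{-\theta n}$. After scaling, this gives for $0<x\le1$
\begin{equation}\label{eq:palmlow}
\Pb\big(\ell[-2,2]\le x,\ \ X>0\text{ on }[-2,-1],\ \ \sg X>0\text{ on }[1,2]\big)\ge cx^{1+\beta}.
\end{equation}

For the upper bound let $\pi_n=\Pb(\ell(D_n)\le1)$. Decompose according to the largest integer $k\in[2,n-2]$ such that $X$ has a zero in $A_k$. The absence of such $k$ has probability at most $Ce^{-\theta n}$.

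Let $B_k\in\Fc_{k+2}$ be the event that $X$ has a zero in $A_k$ and $\ell(A_k\cup A_{k+1})\le1$. Apply Lemma \ref{lem:crude} to the first zero on each half-line, with $\rho=e^{-(1-H)(k-1)}$. This gives $\Pb(B_k\mid\Fc_{k-1})\le CM_{k-1}e^{-ck}$. Now use Lemma \ref{lem:three} with the weight that requires $\ell(D_{k-1})\le1$ and no zero in $D^{k+4}\cap D_{n-1}$. We get
\[
\pi_ne^{\theta n}\le C+C\sum_{k=2}^{n-2}e^{-ck}\,\pi_{k-1}e^{\theta(k-1)} .
\]
By Gronwall's lemma, $\pi_n\le Ce^{-\theta n}$. After scaling,
\begin{equation}\label{eq:palmup}
\Pb(\ell[-1,1]\le x)\le Cx^{1+\beta},\qquad x>0 .
\end{equation}

\emph{Step 3: $\beta>0$.} By stationarity of increments and \eqref{eq:occ},
\[
\Eb\frac1{\ell[-1,1]}\le\int_0^1\Eb\frac1{\ell[-t,1-t]}\,dt=\Eb\,\mathrm{Leb}\{y:\ell^{X-y}[0,1]>0\}<\infty .
\]
Together with \eqref{eq:palmlow}, this forces $\beta>0$.

\emph{Step 4: $\beta<1$ for $H>1/2$.} The stationary processes $U_s=e^{-Hs}X(-e^s)$ and $U'_s=-e^{-Hs}X(e^s)$ have the same law. Their cross-covariance is a continuous, strictly positive function of the time difference.

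Let $(b_j)$ be a smooth partition of unity made of the integer translates of one bump function. Put $Z=\sum_j\gamma_jb_j$, where the $\gamma_j$ are independent standard Gaussians and the sum runs over the $n+O(1)$ bumps which meet $[0,n]$. For a small $\rho>0$, not depending on $n$, two things hold. By \eqref{eq:orth} we can write $U=V+\rho Z$ with $V$ independent of $Z$. Moreover, the covariance of $\rho Z$ is pointwise smaller than the cross-covariance of $U$ and $U'$.

Put $G(\gamma)=\Pb(V+\rho Z>0\text{ on }[0,n]\mid\gamma)$. Slepian's inequality, comparing $(U,U')$ with two copies of $U$ which share only $Z$, gives $\Pb(E_n)\ge\Eb G(\gamma)^2$. Shifting every $\gamma_j$ by $a>0$ and using the Cauchy--Schwarz inequality, we obtain
\[
\Pb(E_n)\ge e^{-a^2(n+C)}\,\Pb(U>-\rho a\text{ on }[0,n])^2 .
\]
The function $y\mapsto\ln\Pb(U>-y\text{ on }[0,n])$ is concave. By \eqref{eq:oneside} it equals $-(1-H)n+O(1)$ at $y=0$. By Slepian's inequality it is at least $-(1-H)n/2$ at some fixed large $y=K$, for all integers $n$. Therefore
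\[
\theta\le2(1-H)-(1-H)\rho a/K+a^2
\]
for all small $a$. Hence $\theta<2(1-H)$, that is, $\beta<1$.
\end{proof}

\subsection{The cost of a visit}

\begin{proof}[Proof of Proposition \ref{prop:visit}]
Write $X^J=X-\varphi_0$, which is independent of $X|_{F_0}$, and $Y^t=X(t+\cdot)-X(t)$. Let $\zeta$ be a smooth cut-off, supported in $(3/2,6)$ and equal to $1$ on $[2,5]$.

\emph{Upper bound.} We first show that, if the $C^2[3/2,6]$ norm of $\psi$ is at most $M$ and $M\ge1$, then
\begin{equation}\label{eq:drift}
\Pb(X^J+\psi\in\Vc_x)\le CM^Cx^\beta .
\end{equation}
Apply \eqref{eq:sym} with $Z=X^J$ and $Y=\zeta\cdot(\varphi_0-y)$, where $y$ is uniform on $[-1,1]$. The left-hand side of \eqref{eq:drift} is then at most $C\int_\Rb\Pb(X+\psi-y\in\Vc_x)\,dy$.

Let $J_0=[2,5]$, and obtain $J_{i+1}$ from $J_i$ by removing $\rho_i=(i+1)^{-2}/10$ at each end. All these intervals contain $[3,4]$. For $u\in\Vc_x$ there is a first $i$ with $\ell^u(J_{i+1})>2^{-i-1}x$, and for this $i$ we have $\ell^u(J_i)\le2^{-i}x$. Hence
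\[
1_{\Vc_x}(u)\le\sum_{i\ge0}\frac{2^{i+1}}x\int_2^5\ell^u(dt)\,1\big\{\ell^u[t-\rho_i,t+\rho_i]\le2^{-i}x\big\}.
\]
Put $\psi^t=\psi(t+\cdot)-\psi(t)$, so that $|\psi^t|_k\le CMe^{(1-H)k}$ for $e^k\le1/10$. By \eqref{eq:occ}, the inverted form of \eqref{eq:shift}, and \eqref{eq:palmup},
\begin{align*}
\int_\Rb\Pb(X+\psi-y\in\Vc_x)\,dy&\le\sum_{i\ge0}\frac{2^{i+1}}x\int_2^5\Pb\big(\ell^{Y^t+\psi^t}[-\rho_i,\rho_i]\le2^{-i}x\big)\,dt\\
&\le CM^C\sum_{i\ge0}\frac{2^{i}}x\big(2^{-i}x\rho_i^{H-1}\big)^{1+\beta}.
\end{align*}
Since $\beta>0$, this proves \eqref{eq:drift}.

Now let $w'=w(\ell|_{F_0})\ge w$. Conditioning on $X|_{F_0}$ gives
\[
\Eb[w;X\in\Vc_x]\le Cx^\beta\,\Eb\big[w'(1+\|\varphi_0\|_J)^C\big].
\]
By Corollary \ref{cor:main}(c) applied to $w'$, and by Corollary \ref{cor:main}(a), this is at most $Cx^\beta\Eb w$. This proves (a).

\emph{Lower bound.} Let $\mathcal B_x$ be the set of paths $u\in\Vc_x$ such that $u(2)\ge1/K'$, $\sg u(5)\ge1/K'$, and the $C^{H/2}$ norm of $u$ on $[1,2]\cup[5,e^2]$ is at most $K'$. On $\mathcal B_x$ we have $\ell^u[3,4]/x\le1$. So \eqref{eq:occ} gives
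\begin{equation}\label{eq:level}
\int_{-K'}^{K'}\Pb\big(X-y\in\mathcal B_x,\ \|\varphi_0\|_J\le K'\big)\,dy\ge\frac1x\int_3^4\Pb(B_t\cap B_t')\,dt .
\end{equation}
Here $B_t$ is the event in \eqref{eq:palmlow} for the process $Y^t$. The event $B'_t$ requires that $|Y^t(2-t)|$ and $|Y^t(5-t)|$ are at least $1/K'$, and that $|X_t|$, $\|\varphi_0\|_J$ and the H\"older norm of $X-X_t$ on $[1,2]\cup[5,e^2]$ are at most $K'$.

Since $X(s)=Y^t(s-t)-Y^t(-t)$, the event $B_t'$ depends only on the restriction of $Y^t$ to $D^0$. Its probability tends to $1$ as $K'\to\infty$, uniformly in $t\in[3,4]$. By the inverted form of \eqref{eq:tight} and by \eqref{eq:palmup},
\[
\Pb(B_t\setminus B_t')\le C\big(1-\Pb(B_t')\big)^{1/2}x^{1+\beta}.
\]
In view of \eqref{eq:palmlow}, we can fix $K'$ so that the right-hand side of \eqref{eq:level} is at least $cx^\beta$. Thus there is a function $\psi'$ with $\|\psi'\|_J\le C$ such that $F(z)=1_{\mathcal B_x}(z+\psi')$ satisfies $\Eb F(X^J)\ge cx^\beta$.

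Let now $\psi$ be a realisation of $\varphi_0$ with
\begin{equation}\label{eq:goodout}
\|\psi\|_J\le K,\qquad\psi(1)\ge1/K,\qquad\sg\psi(e^2)\ge1/K .
\end{equation}
Put $v=\zeta\cdot(\psi'-\psi)+h$, with $h$ smooth and supported in $(1,2)\cup(5,e^2)$. Suppose that $z$ vanishes off $J$ and $F(z)=1$. Then the path $z+v+\psi$ equals $z+\psi'$ on $[2,5]$, and it agrees with $\psi$ at $1$ and at $e^2$. By the pushing remark we can choose $h$, depending only on $K$, so that this path has no zero in $[1,2]\cup[5,e^2]$.

By \eqref{eq:drift} we have $\Eb F(X^J+v)\le C_Kx^\beta$. So \eqref{eq:CS} gives
\[
\Pb\big(X^J+\psi\in\Vc_x,\ \ell^{X^J+\psi}(J)\le x\big)\ge\Eb F(X^J-v)\ge c_Kx^\beta .
\]
By \eqref{eq:drift} again, the paths with local time at most $\eta x$ contribute at most $C_K(\eta x)^\beta$. This is less than half of the lower bound if $\eta$ is small.

Finally, let $w$ be as in (b). By Lemma \ref{lem:glue}(b), Corollary \ref{cor:main} and symmetry, there is a constant $K$ such that $\varphi_0$ satisfies \eqref{eq:goodout} with $\Pb^w$-probability at least $c$. Conditioning on $X|_{F_0}$ proves (b).
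\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cond}]
Write $\Pb'=\Pb(\,\cdot\mid\Oc_T\cap E)$, where $E$ is either the sure event or $\mathcal N(b,T)$.

Cover $[a,b]$ by intervals $[3t,4t]$ with $t=(4/3)^ia/3\le b/3$. On $\Oc_T$ we have $\ell[2t,5t]\le f(5t)\le C\eps(3t)t^{1-H}$. By Proposition \ref{prop:visit}(a) and scaling, a zero in $[3t,4t]$ has $\Pb'$-probability at most $C\eps(3t)^\beta$. Summing over $i$ gives \eqref{eq:up}.

For \eqref{eq:low}, let $w$ be the indicator of $\Oc_a\cap\mathcal N(a,b)\cap G_{b,T}\cap E$. By Lemma \ref{lem:slack}, if $a_0$ is large then
\[
\Eb w\ge\tfrac12\Pb\big(\Oc_T\cap\mathcal N(a,b)\cap E\big).
\]
Let $t_k=ae^{2k}$, and consider those $k\ge0$ for which the interval $t_kJ$ is contained in $[a,b]$. Let $w_k\ge w$ be obtained from $w$ by ignoring the local time in $t_kJ$, and put
\[
B_k=\big\{w_k=1,\ \ \eta f(t_k)/2<\ell(t_kJ)\le f(t_k)/2\big\}.
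\]
The events $B_k$ are disjoint. By Proposition \ref{prop:visit}(b) and scaling, $\Pb(B_k)\ge c\,\eps(t_k)^\beta\,\Eb w$.

Suppose that $f(t_k)\ge2f(a)/\eta$. On $B_k$ we then have $f(a)<L_b\le f(a)+f(t_k)/2\le f(t_k)$, and no local time is spent in $[a,t_k]$. Hence $B_k\subset\Oc_T\cap E\cap\{L_b>f(a)\}$. For the remaining $k$ we have $\eps(t_k)\le C\eps(a)e^{-2(1-H)k}$, so they contribute at most $C\eps(a)^\beta$ to $\sum_k\eps(t_k)^\beta$. Since $\Sigma(a,b)\le2\sum_k\eps(t_k)^\beta+2\eps(a)^\beta$, we obtain \eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prob}]
Fix a small $\alpha>0$, and then $a\ge a_0$ with $\eps(a)^\beta$ much smaller than $\alpha$. We may assume that $T$ is large. Cut $[a,T/e]$ into consecutive blocks $[a_i,a_{i+1}]$ with $\Sigma(a_i,a_{i+1})=\alpha$, except that the last block may be shorter. By Proposition \ref{prop:cond},
\[
\tfrac12\le\Pb_T\big(\mathcal N(a_i,a_{i+1})\mid\mathcal N(a_{i+1},T)\big)\le1-c\alpha ,
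\]
where for the last block only the lower bound is claimed. By Lemma \ref{lem:sep}, $\Pb_T(\mathcal N(T/e,T))\ge c$. Therefore
\[
ce^{-C\Sigma(1,T)}\le\frac{\Pb(\Oc_a\cap\mathcal N(a,T))}{\Pb(\Oc_T)}\le Ce^{-c\Sigma(1,T)} .
\]
The numerator is of order $T^{H-1}$. The upper bound follows from \eqref{eq:oneside}, and the lower bound from \eqref{eq:oneside} and Lemma \ref{lem:glue}(a).
\end{proof}

\section{Proofs for Sections \ref{sec:trans} and \ref{sec:rec}}

\subsection{Existence of the limit}

\begin{proposition}\label{prop:limit}
If $f$ satisfies \eqref{eq:f}, then for every $n_0$ the restrictions of $\Pb_T$ to $\Fc_{n_0}$ converge in total variation as $T\to\infty$.
\end{proposition}

\begin{proof}
Let $T$ and $T'$ be large. Choose a label $\mathsf T$ uniformly from $\{T,T'\}$, and then sample $X$ from $\Pb_{\mathsf T}$. Call the joint law $\nu$, and put $\lambda_n=\nu(\mathsf T=T\mid\Fc_n)$. It suffices to show that $\Eb_\nu|\lambda_{n_0}-\frac12|\to0$ as $T,T'\to\infty$.

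Let $(\tilde{\mathsf T},\tilde X)$ be an independent copy, let $\mathbf E$ denote expectation under $\nu\otimes\nu$, and put $\Delta_n=\lambda_n(X)-\lambda_n(\tilde X)$. By Jensen's inequality, $\Eb_\nu|\lambda_{n_0}-\frac12|\le\mathbf E|\Delta_n|$ for every $n\ge n_0$. Let $n_1\ge n_0$, $d\ge2$ and $r$ be large integers, and let $T,T'\ge e^{n_1+rd+3}$. Since $(\lambda_n)$ is a martingale with values in $[0,1]$, there is $n\in[n_1,n_1+(r-1)d]$ such that
\begin{equation}\label{eq:flat}
\Eb_\nu|\lambda_{n+d}-\lambda_n|\le r^{-1/2}.
\end{equation}
We show that $\mathbf E|\Delta_n|$ is small for this $n$. All estimates below are uniform in $n$, $T$ and $T'$.

\emph{Step 1: exchanging the pasts.} Let $S$ be the event that each of the two paths belongs to $\Oc_{e^{n+2}}$ and satisfies
\[
M_n\le K,\qquad\|X\|_n+\|X\|_{n+1}\le K,\qquad X(e^n),\,X(e^{n+2})\ge e^{Hn}/K .
\]
Write $m$ and $\tilde m$ for the functions $m_n$ of the two paths. Define $\Theta(X,\tilde X)=(X^*,\tilde X^*)$ by
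\[
X^*=X+(1-\chi_{n+1})(\tilde m-m)+h,\qquad\tilde X^*=\tilde X+(1-\chi_{n+1})(m-\tilde m)+h .
\]
Here $h$ is deterministic and supported in $(e^n,e^{n+2})$. It is chosen by the pushing remark so that on $S$ both new paths are positive on $[e^n,e^{n+2}]$.

The map $\Theta$ exchanges the two paths on $D_n$, and it changes nothing on $D^{n+2}$. It is invertible, and it acts on the restrictions of the paths to $D_{n+d}$. On $S$ both new paths belong to $\Oc_{e^{n+2}}$.

We have $X^*-\tilde m=X-m+v$, where $v=\chi_{n+1}(m-\tilde m)+h$, and similarly for the second path with a function $\tilde v$. Given the pasts, $\Theta$ is thus a Cameron--Martin shift of the innovations. Hence, under $\Pb\otimes\Pb$, the variables $\Phi$ and $\Jc\cdot\Phi\circ\Theta$ have the same expectation for all $\Phi\ge0$, where
\[
\ln\Jc=-\langle v,X\rangle-\langle\tilde v,\tilde X\rangle-\tfrac12\|v\|_\Hc^2-\tfrac12\|\tilde v\|_\Hc^2 .
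\]
We let $\Theta$ fix the labels. The event
\[
G=\{X\in G_{e^{n+2},\mathsf T},\ \ \tilde X\in G_{e^{n+2},\tilde{\mathsf T}}\}
\]
is then invariant under $\Theta$. On $S\cap G$ both paths satisfy the constraints prescribed by their labels, before and after the exchange. The density of $\nu\otimes\nu$ is therefore unchanged by $\Theta$ on $S\cap G$. It follows that, for bounded $\Phi$,
\begin{equation}\label{eq:transport}
\mathbf E\big[1_{\Theta(S\cap G)}\Phi\big]=\mathbf E\big[1_{S\cap G}\,\Jc\cdot\Phi\circ\Theta\big].
\end{equation}
By Lemma \ref{lem:slack}, $G^c$ has probability at most $C\eps(e^{n_1})^c$.

\emph{Step 2: localising the Jacobian.} Define $\Jc'$ in the same way as $\Jc$, with $\Pi_{n+d}v$ and $\Pi_{n+d}\tilde v$ in place of $v$ and $\tilde v$. It depends only on the two paths on $D_{n+d}$.

On $S$, \eqref{eq:M} and \eqref{eq:orth} give $\|(1-\Pi_j)v\|_\Hc\le C_Ke^{-\delta(j-n)}$ for $j\ge n$. Under $\Pb$, and with $\tilde X$ frozen, the variable $\langle(\Pi_{j+1}-\Pi_j)v,X\rangle$ is $\Fc_{j+1}$-measurable and is centred Gaussian given $\Fc_j$. By Corollary \ref{cor:main}(b), its absolute value on $S$ has $\nu$-expectation at most $C_Ke^{-\delta(j-n)}$. Summing over $j$,
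\begin{equation}\label{eq:jac}
\mathbf E\big[1_S|\ln\Jc'|\big]\le C_K,\qquad\mathbf E\big[1_S|\ln(\Jc/\Jc')|\big]\le C_Ke^{-\delta d}.
\end{equation}
The second bound also holds for $\mathbf E[1_{\Theta(S)}|\ln(\Jc/\Jc')|\circ\Theta^{-1}]$. Indeed, $v$ is a function of the new pasts as well, and with $v^\perp=(1-\Pi_{n+d})v$ we have $\langle v^\perp,X\rangle=\langle v^\perp,X^*\rangle-\|v^\perp\|_\Hc^2$.

\emph{Step 3: the label forgets the past.} Put
\[
\psi=1_S\min(1,\Jc')\operatorname{sign}\Delta_n,\qquad\psi^*=(\psi/\Jc')\circ\Theta^{-1}.
\]
Both variables are bounded by $1$ and depend only on the paths on $D_{n+d}$. Write $o(1)$ for a quantity which tends to $0$ as $n_1,d,r\to\infty$ with $K$ fixed.

Let $|\Phi|\le1$. Apply \eqref{eq:transport} to $\psi^*\Phi$, restricted to the image under $\Theta$ of the event $\{|\ln(\Jc/\Jc')|\le e^{-\delta d/2}\}$. By Step 2 and the bound on $G^c$, the discarded parts are negligible on both sides. We obtain
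\[
\mathbf E[\psi^*\Phi]=\mathbf E[\psi\cdot\Phi\circ\Theta]+o(1).
\]
Take $\Phi=1_{\{\mathsf T=T\}}-\lambda_n(X)$. Then $\Phi\circ\Theta=1_{\{\mathsf T=T\}}-\lambda_n(\tilde X)=\Phi+\Delta_n$. By \eqref{eq:flat}, both $|\mathbf E[\psi^*\Phi]|$ and $|\mathbf E[\psi\Phi]|$ are at most $r^{-1/2}$. Therefore
\[
\mathbf E\big[1_S\min(1,\Jc')\,|\Delta_n|\big]=\mathbf E[\psi\Delta_n]=o(1).
\]
By the first bound in \eqref{eq:jac}, it follows that $\mathbf E[1_S|\Delta_n|]=o(1)$.

Changing the sign of either path affects neither $\nu\otimes\nu$ nor $\Delta_n$. So the same bound holds for the three events obtained from $S$ by such changes. By Corollary \ref{cor:main}(b) and \eqref{eq:up}, the union of these four events has probability arbitrarily close to $1$ when $K$ and $n_1$ are large. Choosing first $K$, and then $n_1$, $d$ and $r$, makes $\mathbf E|\Delta_n|$ as small as we wish.
\end{proof}

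The limits in Proposition \ref{prop:limit} are consistent, so they define a probability measure $\Qb$ on continuous paths. On each $\Fc_n$ it is absolutely continuous with respect to $\Pb$. In particular $L$ is well defined under $\Qb$, and \eqref{eq:up} and \eqref{eq:low} hold with $\Pb'=\Qb$ for all $a_0\le a<b<\infty$.

\subsection{Transience, recurrence and repulsion}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
By \eqref{eq:up}, the $\Qb$-probability of a zero in $[a,\infty)$ is at most $C(\Sigma(a,\infty)+\eps(a)^\beta)$, which tends to $0$. So the zero set is almost surely bounded.

Let $Y_n=e^{-Hn}\min_{[e^n,e^{n+1}]}X$. Work conditionally on $\Fc_{n-1}$. Apply \eqref{eq:sym} to a random shift which is constant on $[e^n,e^{n+1}]$, with value uniform on $[-e^{Hn},e^{Hn}]$. This gives $\Pb(|Y_n|\le y\mid\Fc_{n-1})\le Cy$. By Corollary \ref{cor:main}(b),
\[
\Qb\big(|Y_n|\le n^{-5/2}\big)\le Cn^{-5/4}.
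\]
The same bound holds for the maximum. By the Borel--Cantelli lemma, for all large $n$ the path has constant sign on $[e^n,e^{n+1}]$ and satisfies $|X|\ge e^{Hn}n^{-5/2}$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Fix $a\ge a_0$. By \eqref{eq:low}, for large $b$,
\[
\Qb(\mathcal N(a,b))\le\frac{C}{\Sigma(a,b)-C\eps(a)^\beta}.
\]
The right-hand side tends to $0$ as $b\to\infty$, because $I(f)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:env}]
Put $a=a(t)=g(f(t)/\omega(t))$. Then $a\le t$, $a\to\infty$ and $f(a)=f(t)/\omega(t)$. The event $\{L_t>f(a)\}$ requires a zero in $[a,t]$. So if $\Sigma(a,t)\to0$, then \eqref{eq:up} shows that $\omega$ belongs to the envelope.

Conversely, suppose that $\Sigma(a,t)\ge\alpha>0$ along a sequence of times $t\to\infty$. We may take $\alpha$ as small as we like. Choose $b\le t$ with $\Sigma(a,b)=\alpha$. For large $t$ in the sequence, \eqref{eq:up} gives $\Qb(\mathcal N(a,b))\ge1/2$. Then \eqref{eq:low} gives $\Qb(L_t>f(a))\ge c\alpha$, so $\omega$ does not belong to the envelope.

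Finally, $f(s)\le\omega(t)f(a)$ for $s\in[a,t]$, and hence $\Sigma(a,t)\le C(\omega(t)\eps(a))^\beta$. Since $I(f)=\infty$, the function $f$ is unbounded, so this bound tends to $0$ for each constant $\omega$. It therefore also tends to $0$ for some $\omega(t)$ which increases to infinity sufficiently slowly.
\end{proof}

\end{document}
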